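# Volatility Changes without Stability Restrictions

Claude

*Autonomous unpublished manuscript*

## Abstract

Identification through heteroskedasticity rests on impact coefficients that are known to stay constant. This paper determines how well impulse responses can be learned when none is. In a proxy-SVAR where every impact coefficient may drift and break at unknown dates, and where the proxy may be contaminated, I derive the minimax error for the whole path of on-impact responses, up to logarithmic factors. The error is an explicit function of the contamination, the number of breaks, the amount of drift, and the size and duration of volatility episodes. It is attained by a confidence set that remains valid however uninformative the volatility and the proxy are. Intuitively, volatility identifies a shock to the extent that it moves faster than the impact coefficients. A single permanent volatility break does not improve on a contaminated proxy, whereas short recurrent episodes are as good as a valid one. With random-walk log-volatility and Lipschitz impact coefficients, the optimal rate is $T^{-1/5}$.

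## 1. Introduction

Proxies and volatility changes identify structural shocks under different assumptions. A proxy must be uncorrelated with the non-target shocks. A volatility change must leave the impulse response functions (IRFs) unaltered. Angelini, Fanelli and Neri (2024) argue that both assumptions can fail in the same sample. They restore identification with stability restrictions, which name the coefficients that are exactly equal across regimes.

Investigators rarely know that any coefficient is exactly constant. This leaves a basic question open. If all impact coefficients may change, at unknown times and possibly in response to volatility, what can be learned from volatility and an invalid proxy?

The main result answers this question. Let the impact matrix have at most $J$ breaks, with Hölder drift of order $\beta$ and size $V$ between them. Let $\rho$ bound the bias of the proxy. Suppose that the relative variance of the target shock moves by about $s$ every $L$ periods. Then, up to logarithms, the smallest attainable worst-case error for the path of on-impact responses is

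$$
\mathcal R=R(T)+\min\Big\{\rho,\;\;R(\mu)+\rho\,\frac{JL}{T}+\frac Vs\Big(\frac LT\Big)^{\beta}\Big\},\tag{1}
$$

where

$$
R(x)=\Big(\frac{J+1}{x}\Big)^{1/2}+V^{\frac1{2\beta+1}}x^{-\frac{\beta}{2\beta+1}},\qquad \mu=Ts^2\min\{1,Ls^2\}.
$$

The term $R(T)$ is the error with a valid proxy. The minimum is the price of invalidity: one either accepts the bias $\rho$ or turns to volatility. Turning to volatility has three costs. The sample size falls from $T$ to $\mu$, the episodes that contain a break are lost, and drift within an episode is confounded with the variance change. Each cost is unavoidable. All of $\rho,J,V,s,L$ may depend on $T$.

The upper bound comes from a confidence set for the entire path of impact matrices. It needs no break dates, no model of volatility and no pre-test of identification. The VAR slopes may vary over time as well.

**Connections with the literature.** Sentana and Fiorentini (2001), Rigobon (2003), Lanne and Lütkepohl (2008) and Lewis (2021) identify a constant impact matrix; Milunovich (2026) unifies these results. Lewis (2022) provides weak-identification-robust inference in that setting. Building on Magnusson and Mavroeidis (2014), Bacchiocchi and Fanelli (2015), Bacchiocchi and Kitagawa (2024) and Angelini, Fanelli and Neri (2024) let specified coefficients change. Giraitis, Kapetanios and Marcellino (2021) estimate drifting coefficients with valid instruments.

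The idea that variances may move faster than impact coefficients is not new. Camehl and Woźniak (2025) use heteroskedasticity within coefficient regimes. Koldovský, Kautský and Tichavský (2022) use a similar separation in signal processing, where joint diagonalization of local covariances goes back at least to Pham and Cardoso (2001). Datta and Stein (2025) and Huang (2026) show how the roughness of an observed regressor overcomes spatial confounding. To my knowledge, the characterization (1) and the accompanying confidence set are new.

Several tools are borrowed: bounded violations of exogeneity (Conley, Hansen and Rossi, 2012), sample splitting (Angrist and Krueger, 1995), explicit allowances for bias (Armstrong and Kolesár, 2018), and multiscale residual constraints (Davies and Kovac, 2001). The factor $\min\{1,Ls^2\}$ is a many-weak-instruments effect of the kind studied by Chao and Swanson (2005).

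**Structure of the paper.** Sections 2.1 and 2.2 present the model. Section 2.3 treats identification, Section 2.4 constructs the confidence set, and Section 2.5 establishes (1). Section 3 applies the results to three forms of heteroskedasticity. Section 4 concludes. The supplementary material contains all proofs.

## 2. Proxy-SVARs with Breaking and Drifting IRFs

Throughout, $|\cdot|$ is the Euclidean or spectral norm, $\|\cdot\|_q$ is the $L^q$ norm, and $\iota_j$ is the $j$-th unit vector. For a matrix $B$ and a sequence $f$, put

$$
\operatorname{off}(B)=\max_{i\ne j}|B_{ij}|,\qquad \|f\|_{TV}=\max_t|f_t|+\sum_t|f_{t+1}-f_t|.
$$

The average of $f$ over an interval of dates $I$ is $\bar f_I$, and $m$ denotes the length of $I$.

### 2.1 Baseline Proxy-SVAR and Proxy Properties

For $t=1,\dots,T$, let

$$
Y_t=\Pi_tX_t+u_t,\qquad u_t=H_t\Lambda_t^{1/2}e_t .
$$

Here $Y_t\in\mathbb R^n$ with $n\ge2$, $X_t$ stacks $p$ lags, and $\Lambda_t=\operatorname{diag}(\lambda_{1t},\dots,\lambda_{nt})$ holds the shock variances. Write $\Sigma_t=H_t\Lambda_tH_t'$. The parameter paths are deterministic. Random paths that are independent of the standardized shocks are covered by conditioning, with any dependence between $H$ and $\Lambda$.

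The first shock is the target. Its normalized on-impact effect, and the loss of an estimate of it, are

$$
b_t=\frac{H_t\iota_1}{|H_t\iota_1|},\qquad \mathcal L(\hat b,b)=\frac1T\sum_{t=1}^T|\hat b_t-b_t| .
$$

The date-$t$ IRF at horizon $h$ is $\Psi_h(\Pi_t)b_t$, where $\Psi_h(\Pi)$ is the $h$-th moving-average matrix of a VAR with slopes $\Pi$.

A scalar proxy $z_t$ is also observed. With $(\mathcal I_t)$ denoting the filtration, it satisfies

$$
\mathbb E(z_tu_t\mid\mathcal I_{t-1})=\gamma_t=\varphi_t(b_t+w_t),\qquad \varphi_t\ge0,\quad |w_t|\le\rho .\tag{2}
$$

The strength $\varphi_t$ and the contamination $w_t$ are deterministic and may vary freely. An exogenous proxy has $\rho=0$. The value $\rho=2$ leaves $\gamma_t$ unrestricted, and $z_t\equiv0$ is allowed.

### 2.2 DGP and Assumptions

Fix $\beta\in(0,1]$ and a constant $\kappa$ that is sufficiently large given $n$ and $p$. Put $v_x=V(x/T)^\beta$.

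**Assumption 1 (Shocks).** The process $(Y_t,e_t,z_t)$ is adapted to $(\mathcal I_t)$, and (2) holds. Given $\mathcal I_{t-1}$, both $e_t$ and $z_t$ have mean zero, and $e_t$ has identity covariance. For all $q\ge1$, the norms $\|e_t\|_q$, $\|z_t\|_q$ and $\|X_t\|_q$ are at most $\kappa q$.

**Assumption 2 (Parameter paths).**

(i) $|H_t|$, $|H_t^{-1}|$, $|\Lambda_t|$, $|\Lambda_t^{-1}|$ and $\|\Pi\|_{TV}$ are at most $\kappa$.

(ii) The dates split into at most $J+1$ unknown intervals, called regimes, within which $|H_t-H_{t'}|\le v_{|t-t'|}$.

The shocks need not be independent or Gaussian. The bound on $X_t$ stands in for stability of the VAR. No entry of $H_t$ is required to be zero or constant, and $\Lambda_t$ is restricted only by its bounds.

Call $z_t$ a *labeling proxy* if $\rho\le1/(4\kappa^2)$ and $\varphi_t\ge1/\kappa$ for all $t$. Such a proxy may have a bias that does not vanish, but it points closer to the target column of $H_t$ than to any other.

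Constants $c,C>0$ depend only on $(n,p,\beta,\kappa)$. The notation $x\lesssim y$ means $x\le C(\log T)^Cy$. All results hold for $T\ge T_0(n,p,\beta,\kappa)$.

### 2.3 Identification

Consider first functions $H(\cdot)$ and $\Lambda(\cdot)$ on $[0,1]$, with $\Sigma=H\Lambda H'$ known. Call a matrix function *regular* if it is bounded, has a bounded inverse, and is $\beta$-Hölder on each of finitely many intervals that partition $[0,1]$.

**Proposition 1 (Identification).** *Let $H$ be regular, and let $\Lambda$ be measurable and diagonal with diagonal entries in $[1/\kappa,\kappa]$. The following are equivalent.*

*(a) Whenever $\tilde H$ is regular and $\tilde H^{-1}\Sigma\tilde H^{-1\prime}$ is diagonal a.e., $H\iota_1$ is proportional to a column of $\tilde H$ at all but finitely many points.*

*(b) No ratio $\lambda_1/\lambda_j$, $j\neq1$, equals a $\beta$-Hölder function a.e. on a nondegenerate interval.*

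With a constant impact matrix, the classical condition is that the variance ratios are not constant (Lanne, Lütkepohl and Maciejowska, 2010). Proposition 1 localizes that argument: the ratios must be rougher than the impact matrix everywhere.

### 2.4 Estimation and Inference

For even $L$, an *episode* is an interval of $2L$ dates. An *$L$-window* is an interval $I$ made of $K\ge1$ adjacent episodes, so that $m=2KL$.

For a sequence $f$, the *odd contrast* $f_k^o$ is its average over the odd dates in the second half of episode $k$, minus its average over the odd dates in the first half. The *even contrast* $f^e_k$ uses the even dates.

Let $g_{jt}=\lambda_{1t}/\bar\lambda_{1,I}-\lambda_{jt}/\bar\lambda_{j,I}$. The size and the identifying strength of the variance movements in a window are

$$
S_{I,L}=\max_k\max\{|\Lambda_k^o|,|\Lambda_k^e|\},\qquad s_{I,L}^2=\Big(\min_{j\ne1}\frac1K\sum_{k=1}^Kg^o_{jk}g^e_{jk}\Big)_+ .
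$$

The strength involves only comparisons with the target. The other variances may be proportional to one another.

**Slopes.** Let $\hat\Pi$ minimize $\|\tilde\Pi\|_{TV}$ subject to

$$
\Big|\sum_{t\in I}(Y_t-\tilde\Pi_tX_t)X_t'\Big|\le(\log T)^3\sqrt m\quad\text{for every interval }I.\tag{3}
$$

This is a convex program. Put $\hat u_t=Y_t-\hat\Pi_tX_t$.

**Statistics.** Let $\hat\Sigma_I$ and $\hat\gamma_I$ be the averages of $\hat u_t\hat u_t'$ and $z_t\hat u_t$ over $I$. For an $L$-window, let $\hat\Sigma_k^o,\hat\Sigma^e_k$ be the contrasts of $\hat u_t\hat u_t'$, and let $\hat D$ be the largest of their norms. Define

$$
\hat M(B)=\frac1K\sum_{k=1}^K\hat\Sigma_k^o\operatorname{tr}(B\hat\Sigma_k^e).
$$

The covariance changes measured on even dates thus serve as instruments for those measured on odd dates. Differencing over short episodes removes most of the drift, and averaging over a longer window removes the noise.

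The investigator may supply a valid bound $\bar S_{I,L}\ge S_{I,L}$. The default is $\bar S_{I,L}=\infty$. Put

$$
\eta(\sigma)=v_m\sigma^2+v_L\sigma+(\sigma+L^{-1/2})m^{-1/2},
$$

$$
\hat\sigma=v_L+\min\{\bar S_{I,L},\hat D+L^{-1/2}\},\qquad \sigma_*=v_L+\min\{\bar S_{I,L},S_{I,L}+L^{-1/2}\}.
$$

**The confidence set.** Let $\tau=(\log T)^{4a}$, with $a$ the constant in Lemma S.1. Consider a path $\tilde H$, together with its regimes, that obeys the conditions on $H$ in Assumption 2. Let $\tilde b_t$ be its normalized first column.

The path belongs to $\mathcal C$ if the following hold for every interval $I$ inside one of its regimes and every $t\in I$, with $A=\tilde H_t^{-1}$:

$$
\operatorname{off}(A\hat\Sigma_IA')\le2\kappa^4v_m+\tau m^{-1/2};\tag{4}
$$

$$
\sup_{|B|\le1}\operatorname{off}\big(A\hat M(B)A'\big)\le\tau\eta(\hat\sigma)\quad\text{for each $L$ such that $I$ is an $L$-window};\tag{5}
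$$

$$
|\hat\gamma_I-\varphi\tilde b_t|\le\varphi(\rho+2\kappa v_m)+\tau m^{-1/2}\quad\text{for some }\varphi\ge0.\tag{6}
$$

The estimator $\hat b$ is the path $\tilde b$ of any measurable selection from $\mathcal C$. If $\mathcal C$ is empty, set $\hat b_t=\iota_1$.

**Proposition 2 (Validity and width).** *Under Assumptions 1–2, the following hold on an event $\mathcal E$ of probability at least $1-1/T$.*

*(i) $H\in\mathcal C$.*

*(ii) Let $\tilde H\in\mathcal C$, let $I$ lie inside a regime of $H$ and inside a regime of $\tilde H$, and let $t\in I$. Then*

$$
|\tilde b_t-b_t|\le2\rho+4\kappa v_m+\frac{4\tau}{\bar\varphi_I\sqrt m}.\tag{7}
$$

*(iii) Suppose in addition that $I$ is an $L$-window with $s_{I,L}>0$. Then, up to sign, some normalized column of $\tilde H_t$ is at distance $\lesssim\eta(\sigma_*)/s_{I,L}^2$ from $b_t$. If the right side of (7) is at most $\kappa^{-2}$, or if $z_t$ is a labeling proxy, then*

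$$
|\tilde b_t-b_t|\lesssim\eta(\sigma_*)/s_{I,L}^2.\tag{8}
$$

*(iv) $T^{-1}\sum_t|\hat\Pi_t-\Pi_t|\lesssim T^{-1/3}$.*

Part (i) involves no identification condition. Parts (ii) and (iii) hold for all intervals and windows at once, so at each date the set benefits from the most informative one. The contamination $\rho$ does not enter the bound in (8). By part (iv), the plug-in IRF at any fixed horizon has average error $\lesssim\mathcal L(\hat b,b)+T^{-1/3}$.

**Corollary 1 (Consistency under identification).** *Let Assumptions 1–2 hold with fixed $J$ and $V$ and a labeling proxy. Let $H_t=H(t/T)$ and $\Lambda_t=\Lambda(t/T)$, where $H(\cdot)$ is regular and $\Lambda(\cdot)$ is Riemann integrable and satisfies Proposition 1(b). Then $\sup_{\tilde H\in\mathcal C}\mathcal L(\tilde b,b)\to0$ in probability.*

### 2.5 The Minimax Error

Let $L$ be even and let $2L$ divide $T$. Cut the sample into consecutive *grid episodes* of length $2L$, and call a window made of them a *grid window*.

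Let $\mathcal P=\mathcal P(\rho,J,V,s,L)$ be the set of DGPs that satisfy Assumptions 1–2, have $\varphi_t\ge1/\kappa$ for all $t$, and obey

$$
s_{I,L}\ge s\quad\text{and}\quad S_{I,L}\le\kappa s\qquad\text{for every grid window }I.
$$

The next proposition is the main result.

**Proposition 3 (Minimax error).** *For all $0\le\rho\le1/(4\kappa^2)$, $0\le J<T$, $0\le V\le1$, $0<s\le1/2$ and $L$ as above,*

$$
c\,\mathcal R\;\le\;\inf_{\check b}\,\sup_{\mathcal P}\,\mathbb E\,\mathcal L(\check b,b)\;\le\;C(\log T)^C\,\mathcal R,
$$

*where $\mathcal R$ is given by (1) and the infimum is over all estimators. The lower bound already holds for Gaussian DGPs with $\Pi=0$.*

*The upper bound is attained by $\hat b$ with $\bar S_{I,L}=\kappa s$ on the grid windows. If $Ls^2\ge1$, it is also attained with $\bar S\equiv\infty$, in which case $\hat b$ uses neither $s$ nor $L$.*

For fixed $\rho>0$, the path is therefore uniformly consistently estimable, up to logarithmic factors, exactly when

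$$
J+1\ll\mu,\qquad JL\ll T,\qquad V(L/T)^\beta\ll s .
$$

There must be enough information per regime. Volatility episodes must outnumber the IRF breaks. The variance change within an episode must dominate the drift within it.

## 3. From One Volatility Break to Stochastic Volatility

**One permanent break.** Take $L=T/2$ and fixed $s$, a stylized version of the transition to the Great Moderation. If $J\ge1$, then $\mathcal R$ is of order $R(T)+\rho$. This is the error attainable from the contaminated proxy alone. In this design, therefore, additional restrictions such as those of Angelini, Fanelli and Neri (2024) are indispensable. Even with $J=0$, drift leaves an error of order $\min\{\rho,V/s\}$ at every sample size.

**Recurrent episodes.** Take fixed $s$ and bounded $L$, as when turbulent and calm spells alternate. Then $\mu$ is of order $T$. Moreover, $J/T$ and $VT^{-\beta}$ are at most $R(T)$, so $\mathcal R$ is of order $R(T)$. Volatility then replaces a valid proxy at no cost in the rate, although every impact coefficient drifts and the number of breaks may grow.

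**Stochastic volatility.** Persistent volatility moves at every time scale. Say that $\Lambda$ has *roughness* $\alpha>0$ if:

- $|\Lambda_t-\Lambda_{t'}|\le(\log T)(|t-t'|/T)^\alpha$ for all $t,t'$;
- $s_{I,L}\ge(L/T)^\alpha/\log T$ for every $L$-window with $K\ge(\log T)^2$ and $m\le T/(\log T)^5$.

Define

$$
r_1=\frac{\beta(\beta-\alpha)}{\beta-\alpha+2\beta^2},\qquad r_2=\frac{\beta-\alpha}{1+2\alpha}.
$$

**Proposition 4 (Rough volatility).** *Let Assumptions 1–2 hold with $J=0$, $V=1$ and a labeling proxy with fixed $\rho>0$. Take $\bar S\equiv\infty$. Constants may also depend on $\alpha$ and $\rho$.*

*(i) If $\Lambda$ has roughness $\alpha<\beta$, then on $\mathcal E$ every $\tilde H\in\mathcal C$ satisfies $\max_t|\tilde b_t-b_t|\lesssim T^{-\min\{r_1,r_2\}}$.*

*(ii) If $\alpha\le2\beta^2/(2\beta+1)$, then $r_1\le r_2$. In this case, for every $\Lambda$ of roughness $\alpha$, every estimator has worst-case expected loss $\gtrsim T^{-r_1}$ over the DGPs with that $\Lambda$. This holds even if $\Lambda$ is known.*

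*(iii) Let $\log\lambda_{it}=W_i(t/T)$, where $W$ is a Brownian motion in $\mathbb R^n$ and each $W_1-W_j$, $j\ne1$, is nondegenerate. With probability tending to one, $\Lambda$ has roughness $1/2$ whenever it obeys Assumption 2(i).*

Part (iii) is the volatility specification of Primiceri (2005). With Lipschitz impact coefficients, the optimal rate is $T^{-1/5}$ up to logarithms, and it is attained without a recursive ordering. Observing the volatility path would not improve it.

## 4. Concluding Remarks

Neither exact stability nor a valid proxy is needed to learn time-varying causal effects from volatility. Relative variances must move faster than the impact coefficients, and (1) states how much faster and with what accuracy.

The results have limits. The bounds match only up to logarithms. The thresholds are not calibrated for small samples, and the search over $\mathcal C$ is not convex. Volatility is exogenous, which excludes GARCH feedback. Proposition 4 does not determine the optimal exponent when $2\beta^2/(2\beta+1)<\alpha<\beta$.

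## References

Angelini, G., Fanelli, L. and Neri, L. (2024). Invalid proxies and volatility changes. arXiv:2403.08753.

Angrist, J. and Krueger, A. (1995). Split-sample instrumental variables estimates of the return to schooling. *Journal of Business & Economic Statistics*, 13.

Armstrong, T. and Kolesár, M. (2018). Optimal inference in a class of regression models. *Econometrica*, 86.

Bacchiocchi, E. and Fanelli, L. (2015). Identification in structural vector autoregressive models with structural changes, with an application to US monetary policy. *Oxford Bulletin of Economics and Statistics*, 77.

Bacchiocchi, E. and Kitagawa, T. (2024). SVARs with breaks: Identification and inference. arXiv:2405.04973.

Camehl, A. and Woźniak, T. (2025). Time-varying identification of structural vector autoregressions. arXiv:2502.19659.

Chao, J. and Swanson, N. (2005). Consistent estimation with a large number of weak instruments. *Econometrica*, 73.

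Conley, T., Hansen, C. and Rossi, P. (2012). Plausibly exogenous. *Review of Economics and Statistics*, 94.

Datta, A. and Stein, M. (2025). Consistent infill estimability of the regression slope between Gaussian random fields under spatial confounding. arXiv:2506.09267.

Davies, P. L. and Kovac, A. (2001). Local extremes, runs, strings and multiresolution. *Annals of Statistics*, 29.

Giraitis, L., Kapetanios, G. and Marcellino, M. (2021). Time-varying instrumental variable estimation. *Journal of Econometrics*, 224.

Huang, X. (2026). The spatial confounding endgame: Resolution, roughness, and the limits of effect estimation. arXiv:2611.38577.

Koldovský, Z., Kautský, V. and Tichavský, P. (2022). Double nonstationarity: Blind extraction of independent nonstationary vector/component from nonstationary mixtures – Algorithms. arXiv:2204.04992.

Lanne, M. and Lütkepohl, H. (2008). Identifying monetary policy shocks via changes in volatility. *Journal of Money, Credit and Banking*, 40.

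Lanne, M., Lütkepohl, H. and Maciejowska, K. (2010). Structural vector autoregressions with Markov switching. *Journal of Economic Dynamics and Control*, 34.

Lewis, D. (2021). Identifying shocks via time-varying volatility. *Review of Economic Studies*, 88.

Lewis, D. (2022). Robust inference in models identified via heteroskedasticity. *Review of Economics and Statistics*, 104.

Magnusson, L. and Mavroeidis, S. (2014). Identification using stability restrictions. *Econometrica*, 82.

Milunovich, G. (2026). Identification through heteroskedasticity in one lemma. arXiv:2610.41361.

Pham, D.-T. and Cardoso, J.-F. (2001). Blind separation of instantaneous mixtures of nonstationary sources. *IEEE Transactions on Signal Processing*, 49.

Primiceri, G. (2005). Time varying structural vector autoregressions and monetary policy. *Review of Economic Studies*, 72.

Rigobon, R. (2003). Identification through heteroskedasticity. *Review of Economics and Statistics*, 85.

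Rio, E. (2009). Moment inequalities for sums of dependent random variables under projective conditions. *Journal of Theoretical Probability*, 22.

Sentana, E. and Fiorentini, G. (2001). Identification, estimation and testing of conditionally heteroskedastic factor models. *Journal of Econometrics*, 102.

Tsybakov, A. (2009). *Introduction to Nonparametric Estimation*. Springer.

## Supplementary Material

Below, $O(x)$ denotes a term of norm at most $Cx$, and $\tilde O(x)$ a term of norm $\lesssim x$.

### S.1 Proof of Proposition 1

Assume (b), and take $\tilde H$ as in (a). Put $P=\tilde H^{-1}H$ and $U=P^{-1\prime}$. Let $x$ be interior to the intervals of both partitions, so that $P$ and $U$ are $\beta$-Hölder near $x$.

Almost everywhere, $\tilde\Lambda=P\Lambda P'$ is diagonal, with diagonal entries bounded above and away from zero. The identity $P\Lambda=\tilde\Lambda U$ reads $P_{il}\lambda_l=\tilde\lambda_iU_{il}$. By continuity, $P(x)$ and $U(x)$ have the same zero entries.

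If $P_{i1}(x)P_{ij}(x)\ne0$ for some $j\ne1$, then

$$
\lambda_1/\lambda_j=U_{i1}P_{ij}/(U_{ij}P_{i1})\quad\text{a.e. near }x,
$$

which contradicts (b). Choose $i$ with $P_{i1}(x)\ne0$. Then $U_{ij}(x)=0$ for all $j\ne1$, so at $x$ we have $\tilde H\iota_i=HU'\iota_i=U_{i1}H\iota_1$. This proves (a).

Conversely, suppose $\lambda_1/\lambda_j=g$ a.e. on an interval, with $g$ being $\beta$-Hölder. Let $G=\operatorname{diag}(g^{1/2},1,\dots,1)$. Let $Q(\theta)$ rotate coordinates $1$ and $j$ by $\theta$, where $\theta(\cdot)$ is a nonzero Lipschitz function into $[0,\pi/4]$ supported inside the interval.

Put $\tilde H=HGQ(\theta)G^{-1}$ on the interval and $\tilde H=H$ elsewhere. This function is regular. Since $G^{-1}\Lambda G^{-1}$ commutes with $Q(\theta)$ a.e., we have $\tilde H\Lambda\tilde H'=\Sigma$ a.e. Where $\theta>0$, no column of $\tilde H$ is proportional to $H\iota_1$. So (a) fails. ∎

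### S.2 Concentration

Let $\Sigma_k^o,\Sigma_k^e,D,M$ be defined like $\hat\Sigma_k^o,\hat\Sigma^e_k,\hat D,\hat M$, with $\Sigma_t$ in place of $\hat u_t\hat u_t'$.

**Lemma S.1.** *There are a constant $a\ge1$ and an event $\mathcal E$ of probability at least $1-1/T$ with the following properties. On $\mathcal E$, Proposition 2(iv) holds. Also, with $\tau_1=(\log T)^a$, all intervals and windows satisfy*

$$
|\hat\Sigma_I-\bar\Sigma_I|+|\hat\gamma_I-\bar\gamma_I|\le\tau_1m^{-1/2},\qquad|\hat D-D|\le\tau_1L^{-1/2},
$$

$$
\sup_{|B|\le1}|\hat M(B)-M(B)|\le\tau_1(D+L^{-1/2})m^{-1/2}.
$$

**Proof.** *Step 1: the event.* For real martingale differences and $q\ge2$, Rio (2009, Theorem 2.1) gives

$$
\Big\|\sum_td_t\Big\|_q^2\le(q-1)\sum_t\|d_t\|_q^2.
$$

Let $N_t$ stack the entries of $u_tu_t'-\Sigma_t$, $u_tX_t'$, $z_tu_t-\gamma_t$ and $z_tX_t$. It is a martingale difference with $\|N_t\|_q\le Cq^2$.

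Apply the inequality entrywise with $q=\lceil10\log T\rceil$, and use $\mathbb P(|Z|>e\|Z\|_q)\le T^{-10}$. There are at most $CT^3$ intervals and windows. Hence, outside an event of probability at most $1/(2T)$, all of them satisfy

$$
\Big|\sum_{t\in I}N_t\Big|\le C(\log T)^{5/2}\sqrt m,\tag{S.1}
$$

$$
\Big|\sum_k\Sigma_k^o\otimes N_k^e\Big|+\Big|\sum_kN_k^o\otimes\Sigma_k^e\Big|\lesssim D\sqrt{K/L},\qquad\Big|\sum_kN_k^o\otimes N_k^e\Big|\lesssim\sqrt K/L.\tag{S.2}
$$

The bound (S.1) also holds for the sums over odd dates and over even dates.

The first two sums in (S.2) are martingales with deterministic weights of size at most $2D/L$. The last equals $4L^{-2}\sum\pm N_t\otimes N_{t'}$, summed over odd $t$ and even $t'$ in a common episode. Grouping its terms by the later date gives at most $m$ martingale differences. By the Cauchy–Schwarz inequality and Rio's inequality, each has $L^q$ norm $\lesssim L^{-2}\sqrt L$. Their sum therefore has $L^q$ norm $\lesssim\sqrt m\,L^{-3/2}$, as claimed.

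Two more bounds are included in $\mathcal E$:

$$
\max_t|X_t|\lesssim1,\qquad\sum_{t\in I}X_tX_t'\succeq cm\,I_{np}\quad\text{whenever }m\ge T^{2/3}.\tag{S.3}
$$

The first follows from Markov's inequality. For the second, take $t>p$. Then $X_t$ is an $\mathcal I_{t-p-1}$-measurable vector plus a bounded, deterministic, unit block-triangular transform of $(u_{t-1}',\dots,u_{t-p}')'$. Hence $\mathbb E(X_tX_t'\mid\mathcal I_{t-p-1})\succeq cI_{np}$. The deviations from these conditional means are martingale differences along each residue class modulo $p$, so their sum over $I$ is $\tilde O(\sqrt m)$. Thus (S.3) fails with probability at most $1/(2T)$.

*Step 2: the residuals.* Summation by parts gives

$$
\Big|\sum_{t\in I}f_t\xi_t\Big|\le C\|f\|_{TV}\max_{I'\subset I}\Big|\sum_{t\in I'}\xi_t\Big|\tag{S.4}
$$

for linear maps $f_t$, where the maximum is over subintervals.

By (S.1), $\Pi$ is feasible in (3). Hence $G_t=\Pi_t-\hat\Pi_t$ satisfies $\|G\|_{TV}\le2\kappa$. Since $\hat u_t=u_t+G_tX_t$, (3) and (S.1) give the first bound below for every interval. Applying (S.4) to $\operatorname{tr}[(G_tX_tX_t')G_t']$ gives the second:

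$$
\Big|\sum_{t\in I}G_tX_tX_t'\Big|\lesssim\sqrt m,\qquad\sum_{t\in I}|G_tX_t|^2\lesssim\sqrt m.\tag{S.5}
$$

Partition the sample into intervals of length between $T^{2/3}$ and $3T^{2/3}$. On each of them, (S.3) and (S.5) show that $|G_t|\lesssim m^{-1/2}+\vartheta_I$, where $\vartheta_I$ is the variation of $G$ on $I$. The $\vartheta_I$ sum to at most $2\kappa$, so averaging over $t$ proves Proposition 2(iv).

Next write

$$
\hat u_t\hat u_t'=\Sigma_t+F_tN_t+G_tX_tX_t'G_t'.
$$

The linear map $F_t$ is affine in $G_t$, so $\|F\|_{TV}\le C$. The product $z_t\hat u_t$ has a similar expansion around $\gamma_t$, without the last term. The first claim of the lemma now follows from (S.1), (S.4) and (S.5).

*Step 3: the contrasts.* Let $F_{(k)}$ be the value of $F$ at the first date of episode $k$, and let $\vartheta_k$ be its variation in that episode. By (S.1) and (S.4),

$$
\hat\Sigma_k^o=\Sigma_k^o+F_{(k)}N_k^o+\Delta_k^o,\qquad|\Delta_k^o|\lesssim\vartheta_kL^{-1/2}+L^{-1}\sum_{t\in\text{episode }k}|G_tX_t|^2 .
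$$

The same holds for even dates. By (S.1) and (S.5), for either parity,

$$
\max_k\big(|N_k|+|\Delta_k|\big)\lesssim L^{-1/2},\qquad\sum_k|\Delta_k|\lesssim\sqrt m/L.
$$

This proves the bound on $\hat D$.

Now expand $K^{-1}\sum_k(\hat\Sigma_k^o\otimes\hat\Sigma_k^e-\Sigma_k^o\otimes\Sigma_k^e)$. The terms that contain a factor $\Delta_k$ total

$$
\lesssim K^{-1}(\sqrt m/L)(D+L^{-1/2})=2(D+L^{-1/2})m^{-1/2}.
$$

For the other three terms, apply (S.4) in the index $k$ and use (S.2) on subwindows. They total

$$
\lesssim D(KL)^{-1/2}+L^{-1}K^{-1/2}=\sqrt2\,(D+L^{-1/2})m^{-1/2}.
$$

Taking $a$ large enough completes the proof. ∎

### S.3 Proofs of Proposition 2 and Corollary 1

Work on $\mathcal E$, and note that $\tau=\tau_1^4$. Let $I$ lie in a regime of $H$, fix $t\in I$, and write $H_0=H_t$. Assumption 2 gives

$$
|\bar\Sigma_I-H_0\bar\Lambda_IH_0'|\le2\kappa^2v_m,\qquad|\bar\gamma_I-\bar\varphi_Ib_t|\le\bar\varphi_I(\rho+2\kappa v_m).\tag{S.6}
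$$

If $I$ is an $L$-window, write $S=S_{I,L}$, and let $H_{(k)}$ be the value of $H$ at the first date of episode $k$. For either parity,

$$
\Sigma_k=H_{(k)}\Lambda_kH_{(k)}'+O(v_L)=H_0\Lambda_kH_0'+O(v_mS+v_L).\tag{S.7}
$$

The first equality implies $D\le C(S+v_L)$ and $S\le C(D+v_L)$. By Lemma S.1, therefore,

$$
S+v_L\le C\tau_1\hat\sigma,\qquad\hat\sigma\lesssim\sigma_*,\qquad S+v_L\le\sigma_* .\tag{S.8}
$$

Define

$$
M_0(B)=\frac1K\sum_kH_0\Lambda_k^oH_0'\operatorname{tr}(BH_0\Lambda_k^eH_0').
$$

By (S.7) and Lemma S.1,

$$
\sup_{|B|\le1}|\hat M(B)-M_0(B)|\le C\tau_1\,\eta(S+v_L).\tag{S.9}
$$

**Part (i).** Conditions (4) and (6) hold at the truth by (S.6) and Lemma S.1. For (5), note that $H_0^{-1}M_0(B)H_0^{-1\prime}$ is diagonal and that $\eta(x\sigma)\le x^2\eta(\sigma)$ for $x\ge1$. By (S.8) and (S.9), the left side of (5) is at most $C\tau_1^3\eta(\hat\sigma)\le\tau\eta(\hat\sigma)$.

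**Part (ii).** Let $\varphi$ be as in (6). Combining (6), (S.6) and Lemma S.1 gives

$$
|\bar\varphi_Ib_t-\varphi\tilde b_t|\le(\varphi+\bar\varphi_I)(\rho+2\kappa v_m)+2\tau m^{-1/2}.
$$

Since $b_t$ and $\tilde b_t$ are unit vectors,

$$
|\bar\varphi_Ib_t-\varphi\tilde b_t|^2=(\varphi-\bar\varphi_I)^2+\varphi\bar\varphi_I|b_t-\tilde b_t|^2\ge\tfrac14(\varphi+\bar\varphi_I)^2|b_t-\tilde b_t|^2 .
$$

These two displays give (7).

**Part (iii).** Write $\eta_*=\eta(\sigma_*)$ and $\epsilon_0=v_m+m^{-1/2}$. Since $s_{I,L}\le CS$, $S\le C$ and $S\le\sigma_*$,

$$
S^2\epsilon_0\le C\eta_*,\qquad\epsilon_0\le C\eta_*/s_{I,L}^2.\tag{S.10}
$$

Let $U$ be the matrix $\tilde H_t^{-1}H_0\bar\Lambda_I^{1/2}$ with its rows rescaled to unit length. The rescaling factors, $U$ and $U^{-1}$ are bounded. By (4), (S.6) and Lemma S.1, $UU'=I_n+\tilde O(\epsilon_0)$. Hence

$$
U^{-1\prime}=(UU')^{-1}U=U+\tilde O(\epsilon_0).\tag{S.11}
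$$

Fix $j\ne1$, and consider the bounded matrix

$$
B_j=H_0^{-1\prime}\big(\iota_1\iota_1'/\bar\lambda_{1,I}-\iota_j\iota_j'/\bar\lambda_{j,I}\big)H_0^{-1}.
$$

Then $M_0(B_j)=H_0\bar\Lambda_I^{1/2}\,d\,\bar\Lambda_I^{1/2}H_0'$, where $d=K^{-1}\sum_k\bar\Lambda_I^{-1}\Lambda_k^o\,g_{jk}^e$ is diagonal. Its entries satisfy

$$
|d|\le CS^2,\qquad d_1-d_j=\frac1K\sum_kg_{jk}^og_{jk}^e\ge s_{I,L}^2.
$$

By (5), (S.8) and (S.9), $UdU'=\nu+\tilde O(\eta_*)$ for a diagonal matrix $\nu$ with $|\nu|\le CS^2$. Multiply on the right by $U^{-1\prime}$ and use (S.10) and (S.11). This gives $Ud=\nu U+\tilde O(\eta_*)$. For every row $i$, therefore,

$$
|U_{i1}(d_1-\nu_i)|+|U_{ij}(d_j-\nu_i)|\lesssim\eta_*.
$$

Eliminating $\nu_i$ yields $|U_{i1}U_{ij}|\lesssim\eta_*/s_{I,L}^2$.

Choose $i$ to maximize $|U_{i1}|$. This choice does not depend on $j$, and $|U_{i1}|\ge c$ because $U^{-1}$ is bounded. Thus $|U_{ij}|\lesssim\eta_*/s_{I,L}^2$ for all $j\neq1$. Row $i$ has unit length, so by (S.10) and (S.11),

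$$
U^{-1}\iota_i=\pm\iota_1+\tilde O(\eta_*/s_{I,L}^2).
$$

The column $\tilde H_t\iota_i$ is a positive multiple of $H_0\bar\Lambda_I^{1/2}U^{-1}\iota_i$. This proves the first claim.

For the label, note that distinct normalized columns of $\tilde H_t$, taken with either sign, are at least $\sqrt2/\kappa^2$ apart. Suppose the right side of (7) is at most $\kappa^{-2}$. If the bound just proved is below $(\sqrt2-1)/\kappa^2$, the signed column found above must be $\tilde b_t$. Otherwise (8) is trivial, because $|\tilde b_t-b_t|\le2$.

Finally, suppose $z_t$ is a labeling proxy and the right side of (7) exceeds $\kappa^{-2}$. Then $\epsilon_0\gtrsim1$, and (8) is again trivial by (S.10). ∎

**Proof of Corollary 1.** Take any sequence of outcomes in $\mathcal E$ and paths in $\mathcal C$. Every subsequence has a further subsequence along which the break fractions converge. By the Arzelà–Ascoli theorem, we may also assume that the paths converge to a regular $\tilde H(\cdot)$, locally uniformly off a finite set.

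Apply (4) to the dates in $[Tx,T(x+h)]$ and let $T\to\infty$. For $x$ off that finite set and small $h>0$,

$$
\operatorname{off}\Big(\tilde H(x)^{-1}\,\frac1h\int_x^{x+h}\Sigma\;\tilde H(x)^{-1\prime}\Big)\le2\kappa^4Vh^\beta .
$$

By Lebesgue's differentiation theorem, $\tilde H^{-1}\Sigma\tilde H^{-1\prime}$ is diagonal a.e. By Proposition 1, $b(x)$ is a signed normalized column of $\tilde H(x)$ for a.e. $x$.

Using (7) with $m=\lceil\sqrt T\rceil$ gives $|\tilde b(x)-b(x)|\le1/(2\kappa^2)$ a.e. The separation of the columns then forces $\tilde b=b$ a.e. Bounded convergence completes the proof. ∎

### S.4 Proof of Proposition 3

For $x\in\{T,\mu\}$, put

$$
R_V(x)=V^{\frac1{2\beta+1}}x^{-\frac\beta{2\beta+1}},\qquad m_x=T(V^2x)^{-\frac1{2\beta+1}},
$$

with $m_x=\infty$ if $V=0$. Then $m_x\ge1$. When $V>0$, both $v_{m_x}$ and $(T/(xm_x))^{1/2}$ equal $R_V(x)$.

#### Upper bound

The complement of $\mathcal E$ contributes at most $2/T$ to the risk. On $\mathcal E$, the regimes of $H$ and of the selected path cut the sample into at most $2J+1$ pieces. For any $2J+1$ or fewer disjoint intervals with lengths $\ell_i$, the Cauchy–Schwarz inequality gives

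$$
\frac1T\sum_i\ell_i\Big(\frac T{x\ell_i}\Big)^{1/2}\le\Big(\frac{2J+1}x\Big)^{1/2}.\tag{S.12}
$$

A date $t$ in a piece of length $\ell$ lies in a subinterval of length $\min\{\ell,\lceil m_T\rceil\}$. By (7),

$$
|\hat b_t-b_t|\lesssim\rho+R_V(T)+\ell^{-1/2}.\tag{S.13}
$$

With (S.12), this gives $\mathcal L\lesssim\rho+R(T)$. If $v_L>s$, the minimum in (1) equals $\rho$ and the proof is complete.

Suppose $v_L\le s$. Under either stated choice of $\bar S$, every grid window has $\sigma_*\le Cs$. Also $(s+L^{-1/2})/s^2\le2(T/\mu)^{1/2}$. On a grid window inside one piece, (8) therefore gives

$$
|\hat b_t-b_t|\lesssim v_m+v_L/s+\big(T/(\mu m)\big)^{1/2}.
$$

The grid episodes that lie inside a piece form at most $2J+1$ runs. Each date in a run of length $\ell$ lies in a grid window within the run of length $\min\{\ell,2L\lceil m_\mu/(2L)\rceil\}$. Its error is then

$$
\lesssim R_V(\mu)+v_L/s+\big(T/(\mu\ell)\big)^{1/2}.
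$$

By (S.12), these dates contribute $\lesssim R(\mu)+v_L/s$ to the loss.

At most $4JL$ dates remain. By (S.12) and (S.13), they contribute $\lesssim\rho JL/T+R(T)$. Taking the smaller of the two bounds on $\mathcal L$ gives $\mathcal L\lesssim\mathcal R$.

#### Lower bound

It suffices to bound the minimax risk below by a constant multiple of each of

$$
\min\{\rho,v_L/s\},\qquad\min\{\rho,\rho JL/T\},\qquad R(T),\qquad\min\{\rho,R(\mu)\}.
$$

Take $\Pi=0$ and zero initial values. Let $e_t$ and $\zeta_t$ be independent standard normal sequences. Let $Q(\theta)$ rotate the first two coordinates by $\theta\in[0,1]$.

Every design below has $\Lambda_t=\operatorname{diag}(1+a_t,1,\dots,1)$, where $|a_t|\le1/2$ and $a_t$ sums to zero on each grid episode. Thus $g_{jt}=a_t$ on grid windows. The bounds involving $\kappa$ hold because $\kappa$ is large.

The *square wave* $a_t^0$ equals $-s/2$ on the first half of each grid episode and $s/2$ on the second. Both of its contrasts equal $s$.

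*Observationally equivalent designs.* Set

$$
H_t=\Lambda_t^{1/2}Q(\theta_t)\Lambda_t^{-1/2},\qquad z_t=u_{1t}+\zeta_t.
$$

Then $\Sigma_t=\Lambda_t$, so the law of the data does not depend on $\theta$. Moreover,

$$
c\theta_t\le|b_t-\iota_1|\le C\theta_t,\qquad\gamma_t=(1+a_t)\iota_1.
$$

Hence (2) holds if $\theta_t\le c\rho$. Comparing any admissible $\theta$ with $\theta\equiv0$ shows that the minimax risk is at least $cT^{-1}\sum_t\theta_t$.

For the first term, take $a_t=s\sin(\pi(t-\frac12)/L)$. Reflecting a half-episode exchanges its odd and even dates and preserves $a_t$. So the two contrasts are equal, with absolute value

$$
\frac{2s}{L\sin(\pi/(2L))}\in[s,2s].
$$

The conditions on volatility therefore hold. For constant $\theta$,

$$
|H_t-H_{t'}|\le C\theta|a_t-a_{t'}|\le C\theta s(|t-t'|/L)^\beta .
$$

Thus $\theta=c\min\{\rho,v_L/s\}$ is admissible, which gives the first term.

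For the second term, take $a_t=a_t^0$. Let $\theta_t=c\rho$ for $t\le JL$ and $\theta_t=0$ afterwards. Then $H$ is piecewise constant with at most $J$ breaks. The risk is at least $c\rho\min\{1,JL/T\}$.

*Information bounds.* Now set $H_t=Q(\theta_t)$. On grid episode $k$, set $a_t=\omega_ka_t^0$, where the $\omega_k$ are independent uniform signs. Every realization satisfies the conditions on volatility, and $b$ does not depend on the signs. It is therefore enough to bound the risk under the law of the data mixed over the signs. Let $p_\theta$ be its density.

For $x=T$, use the valid proxy $z_t=b_t'u_t+\zeta_t$. For $x=\mu$, use $z_t=u_{1t}+\zeta_t$, which satisfies (2) if $\theta_t\le c\rho$. I claim that in both cases

$$
\int\big(\sqrt{p_\theta}-\sqrt{p_{\theta'}}\big)^2\le C\,\frac xT\sum_t(\theta_t-\theta_t')^2.\tag{S.14}
$$

By integration along the segment from $\theta$ to $\theta'$, it suffices to bound the Fisher information matrix by $Cx/T$ times the identity. For $x=T$ this holds even when the signs are observed. The observations are then independent Gaussian vectors whose covariances are smooth in $\theta_t$ and uniformly nonsingular.

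For $x=\mu$, the law of $z$ given $u$ does not depend on $\theta$. Put

$$
\xi_t=b_t'u_t,\qquad\chi_t=(\partial b_t/\partial\theta_t)'u_t,\qquad\varsigma=s^2/4.
$$

Given the signs, the log-density of $u_t$ is, up to a constant,

$$
-\tfrac12\log(1+a_t)-\tfrac12|u_t|^2+\tfrac12\,\xi_t^2\,\frac{\omega_ka_t^0-\varsigma}{1-\varsigma}.
$$

Summed over an episode, the logarithmic terms do not depend on $\omega_k$. Hence

$$
\mathbb E(\omega_k\mid u)=\tanh Z_k,\qquad Z_k=\frac{1}{2(1-\varsigma)}\sum_{t\in\text{episode }k}a_t^0\xi_t^2.
$$

The score of the mixture for $\theta_t$ is therefore

$$
\xi_t\chi_t\,\frac{a_t^0\tanh Z_k-\varsigma}{1-\varsigma}.
$$

The $\chi_t$ are independent standard normal variables, independent of all the $\xi_t$. So the information matrix is diagonal.

Given $\omega_k$, the variable $Z_k$ has mean $O(Ls^2)$ and centered $L^4$ norm $O(s\sqrt L)$. Since $|\tanh Z|\le\min\{1,|Z|\}$, it follows that $\|\tanh Z_k\|_4^2\le C\min\{1,Ls^2\}$. Each diagonal entry is thus at most

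$$
C\big(s^2\min\{1,Ls^2\}+s^4\big)\le C\mu/T.
$$

This proves (S.14).

*Assouad's lemma.* I use the following form (Tsybakov, 2009, Section 2.7.2). Let the laws be indexed by one bit for each of several disjoint blocks of dates. Suppose that flipping bit $i$ changes $b$ only on block $i$, and by at least $\delta_i$ in the loss $\mathcal L$. If laws that differ in one bit have squared Hellinger distance at most $1/4$, then the maximal risk of any estimator is at least $\sum_i\delta_i/4$.

Let $\bar\rho=1$ if $x=T$, and $\bar\rho=\rho$ if $x=\mu$.

First split the sample into $J+1$ blocks of nearly equal length. On each block, let $\theta_t$ be either $0$ or

$$
\epsilon=c\min\{\bar\rho,((J+1)/x)^{1/2}\}.
$$

These designs belong to $\mathcal P$. By (S.14), Assouad's lemma applies for small $c$ and gives risk at least $c\epsilon$.

If $m_x>T$, then $R_V(x)\le x^{-1/2}$ and nothing more is needed. Otherwise take $\lfloor T/m\rfloor$ consecutive blocks of length $m=\lceil m_x\rceil$, and put $\theta_t=0$ on the remaining dates. On each block, let $\theta$ be either zero or the tent

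$$
\epsilon\min\{i,m+1-i\}/m,\quad i=1,\dots,m,\qquad\epsilon=c\min\{\bar\rho,R_V(x)\}.
$$

Then $|H_t-H_{t'}|\le\epsilon\min\{1,|t-t'|/m\}\le v_{|t-t'|}$, so these designs belong to $\mathcal P$. Since $(x/T)m_xR_V(x)^2=1$, (S.14) and Assouad's lemma again give risk at least $c\epsilon$.

The minimax risk is therefore at least $c\min\{\bar\rho,R(x)\}$. As $R(T)\le2$, this gives the last two terms. ∎

### S.5 Proof of Proposition 4

Put $\epsilon=T^{-\min\{r_1,r_2\}}$. Choose an even $L$ of order $T\epsilon^{1/(\beta-\alpha)}$ and a multiple $m$ of $2L$ of order $T\epsilon^{1/\beta}$. Write $\delta=L/T$. Each of $L$, $m/L$ and $T/m$ grows like a positive power of $T$.

The inequalities $\epsilon\ge T^{-r_2}$ and $\epsilon\ge T^{-r_1}$ give, respectively,

$$
L\delta^{2\alpha}\ge c,\qquad m\delta^{2\alpha}\epsilon^2\ge c .
$$

**Part (i).** Every date lies in an $L$-window of length $m$. On it, $\sigma_*\lesssim\delta^\alpha\lesssim s_{I,L}$. By (8),

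$$
|\tilde b_t-b_t|\lesssim(m/T)^\beta+\delta^{\beta-\alpha}+\delta^{-\alpha}m^{-1/2}\le C\epsilon .
$$

**Part (ii).** The inequality $r_1\le r_2$ rearranges to $\alpha(2\beta+1)\le2\beta^2$. In this range $\epsilon=T^{-r_1}$, so $m\delta^{2\alpha}\epsilon^2\le C$.

Let $\Lambda^\circ$ interpolate $\Lambda$ linearly between dates spaced between $L$ and $2L$ apart. Then $E_t=(\Lambda_t^\circ)^{-1}\Lambda_t-I_n$ is $\tilde O(\delta^\alpha)$. With $y=|t-t'|/T$,

$$
|\Lambda_t^\circ-\Lambda_{t'}^\circ|\lesssim\min\{y^\alpha,\delta^{\alpha-1}y\}\le\delta^{\alpha-\beta}y^\beta .
$$

Use Gaussian shocks, $\Pi=0$, $z_t=u_{1t}+\zeta_t$ and

$$
H_t=(\Lambda_t^\circ)^{1/2}Q(\theta_t)(\Lambda_t^\circ)^{-1/2}.
$$

Let $\theta$ range over the tent designs of Section S.4, with block length $m$ and amplitude $\epsilon'\le\epsilon$. Then

$$
|H_t-H_{t'}|\le C|\theta_t-\theta_{t'}|+C\epsilon'|\Lambda_t^\circ-\Lambda_{t'}^\circ|\lesssim(\epsilon'/\epsilon)\,y^\beta .
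$$

Condition (2) holds with $\varphi_t=\lambda_{1t}$ and $w_t=O(\epsilon')$. Moreover,

$$
\Sigma_t=\Lambda_t^\circ+(\Lambda_t^\circ)^{1/2}Q(\theta_t)E_tQ(\theta_t)'(\Lambda_t^\circ)^{1/2}.
$$

So the Fisher information per date is $\lesssim\delta^{2\alpha}$. Laws that differ in one block have squared Hellinger distance $\lesssim m\delta^{2\alpha}\epsilon'^2\le C(\epsilon'/\epsilon)^2$.

Take $\epsilon'=\epsilon/(\log T)^C$ with $C$ large. All the designs are then admissible and share the same $\Lambda$. Assouad's lemma gives risk at least $c\epsilon'$.

**Part (iii).** Here constants may depend on the covariance of $W$. With probability tending to one, all pairs of dates satisfy

$$
|W(t/T)-W(t'/T)|\le C\big(|t-t'|\log T/T\big)^{1/2}.
$$

Together with Assumption 2(i), this gives the first roughness condition.

Now take any $L$-window with $K\ge(\log T)^2$ and $m\le T/(\log T)^5$, and put $\delta=L/T$. Expand the exponential within each episode. Each contrast of $g_j$ equals the same contrast of $W_1-W_j$, up to an error

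$$
O\big((\delta m/T)^{1/2}\log T\big)=O\big(\delta^{1/2}(\log T)^{-3/2}\big).
$$

The product of the odd and even contrasts therefore changes by $O(\delta/\log T)$.

Both contrasts of $W_1-W_j$ are sums of the increments within one episode, with weights in $[0,1]$. Both weights are bounded away from zero on a fixed fraction of those increments, around the middle of the episode. The products of the two contrasts are thus independent across episodes, with mean at least $c\delta$ and subexponential norm at most $C\delta$.

By Bernstein's inequality, their average is at least $c\delta/2$, except with probability $2e^{-cK}$. A union bound over $j$ and over at most $T^3$ windows gives the second roughness condition. ∎
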